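\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{mathrsfs}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand\d{\partial}

\begin{document}

\title{Effective theory of chiral two-dimensional superfluids\\ to all orders in derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all orders in the derivative expansion, the form of the effective action of a two-dimensional chiral superfluid with nonrelativistic general coordinate invariance. It consists of a manifestly covariant Lagrangian and a single Chern-Simons term. At third order this leaves exactly three parity-odd functions of the chemical potential and one constant. We compute the Hall responses at this order and prove that only the constant enters the static improved odd viscosity. The same constant fixes, to all orders, the angular momentum bound to a conical tip. We also show that the $1/r^4$ difference between vortex and antivortex densities found in earlier work cancels, and we calculate the leading classical difference, which decays as $1/r^6$. For the anyon superfluid at large level all couplings through third order are obtained in closed form.
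\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional superfluid whose condensate carries orbital angular momentum breaks parity and time reversal. The standard examples are the $p_x+ip_y$ paired state \cite{Volovik,ReadGreen} and the anyon gas \cite{FHL,CWWH}. Such a fluid supports an edge current \cite{MM} and has a Hall viscosity \cite{Read}. Hoyos, Moroz and Son \cite{HMS} derived both effects from a Goldstone action that is complete through first order in derivatives. Dual and Newton-Cartan formulations were given in \cite{MH}, and a first-order relativistic theory of spinful superfluids appeared recently in \cite{Son26}.

The expansion was carried furthest by Golan, Hoyos and Moroz \cite{GHM}. They included the second-order terms known from the s-wave superfluid \cite{SW} and a third-order gravitational Chern-Simons term, and proposed to measure the coefficient of the latter through an ``improved'' odd viscosity. This requires that no other third-order term contributes. They constructed four further terms and tested the requirement in a microscopic model, but noted that they had no general proof (Appendix C4 of \cite{GHM}). To our knowledge the complete third-order action has not been found since. One obstacle is that a Lagrangian need only be invariant up to a total derivative, so that contracting tensors is not guaranteed to produce every term.

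In this paper we solve the classification problem at all orders. The most general action is Eq.~\eqref{general}, and its complete nonlinear form through third order is given by Eqs.~\eqref{L2} and \eqref{L3}. From it we derive an all-orders formula for the angular momentum of a conical tip, and the third-order Hall responses at arbitrary ratio of frequency to momentum. The latter close the gap left in \cite{GHM} for Galilean-invariant systems. We then correct the vortex profile of \cite{HMS} and find the leading chirality effect, Eq.~\eqref{asym}. Finally, we compute every coupling through third order for the anyon superfluid at large level.

Our main tool is to write the action in coordinates that move with the fluid, as is done in the Lagrangian formulation of many-body dynamics \cite{Tokatly}. The problem then resembles the classification of invariant actions in relativistic gravity \cite{BDK}, and it can be solved by elementary means. We consider bulk terms at zero temperature and, unless stated otherwise, work at tree level in the Goldstone field.

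\section{Effective theory of chiral superfluids}\label{sec:eft}

\subsection{Variables}

We use the conventions of \cite{HMS}.\footnote{The particle mass and $\hbar$ are set to unity. The antisymmetric symbols obey $\epsilon^{12}=\epsilon^{t12}=1$, and $\varepsilon^{ij}=\epsilon^{ij}/\sqrt g$.} The Goldstone field $\theta$ couples to the $U(1)_N$ source $A_\nu$ and to the vielbein $e^a_i$ of the spatial metric $g_{ij}$ through
\beq
\begin{split}
\mathscr{D}_\nu\theta&=\d_\nu\theta-A_\nu-s\omega_\nu,\\
\omega_t&=\tfrac12\big(\epsilon^{ab}e^{aj}\d_te^b_j+B\big),\quad
\omega_i=\tfrac12\epsilon^{ab}e^{aj}\nabla_ie^b_j .
\end{split}
\eeq
Here $B=\varepsilon^{ij}\d_iA_j$, and $s$ is the orbital spin per particle, equal to $\pm1/2$ for p-wave pairing. The Ricci scalar is $R=2\varepsilon^{ij}\d_i\omega_j$. The superfluid velocity and the local chemical potential are
\beq\label{Xv}
v_i=-\mathscr{D}_i\theta,\qquad X=\mathscr{D}_t\theta-\tfrac12v_iv^i .
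\eeq
Under a time-dependent diffeomorphism $\xi^i(t,\mathbf x)$ they transform as \cite{HMS}
\beq\label{transf}
\delta X=-\pounds_\xi X,\quad
\delta v^i=\dot\xi^i-\pounds_\xi v^i,\quad
\delta g_{ij}=-\pounds_\xi g_{ij},
\eeq
where $\pounds$ is the spatial Lie derivative.

We admit every Lagrangian that, at each order, is a polynomial in derivatives of $\d_\nu\theta$, $A_\nu$ and $e^a_i$, with coefficients that depend smoothly on these quantities. The action must be invariant, up to boundary terms, under $U(1)_N$ gauge transformations, local vielbein rotations, diffeomorphisms and $PT$. Actions that differ by boundary terms are identified. We stay within one compressible phase, in which $X$ ranges over an interval around its ground-state value $\mu$.

A gauge transformation can be used to remove $\theta$, and a vielbein rotation to make $e^a_i$ the symmetric square root of $g_{ij}$. Hence the action is a local functional of $\mathscr{D}_\nu\theta$ and $g_{ij}$. Since $B=\varepsilon^{ij}\d_iv_j-sR/2$, Eq.~\eqref{Xv} can be solved locally for $A_\nu-\d_\nu\theta$. We may therefore regard the action as a functional
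\beq
S=S[X,v^i,g_{ij}]
\eeq
of three unconstrained fields, and we count derivatives in these variables. The parameter $s$ has now disappeared from the symmetry constraints \eqref{transf}.

\subsection{General form of the action}

The operator $D\equiv\d_t+\pounds_v$ maps spatial tensors to spatial tensors. Acting on the metric it gives the strain rate
\beq
V_{ij}\equiv\tfrac12Dg_{ij}=\Sigma_{ij}+\tfrac12\Theta g_{ij},
\eeq
which we have split into the traceless shear $\Sigma_{ij}$ and the expansion $\Theta$. The rotated shear $\tilde\Sigma_{ij}\equiv\varepsilon_{ik}\Sigma^k{}_j$ is also symmetric and traceless.

We call an expression \emph{covariant} if it is a sum of products of the tensors
\beq\label{blocks}
\nabla^aD^bX,\qquad \nabla^aD^bV_{ij},\qquad \nabla^aR,
\eeq
contracted with $g^{ij}$ and $\varepsilon^{ij}$, with arbitrary functions of $X$ as coefficients. Let $m$ count the time derivatives in a term, one for each $D$ or $V$. Let $2l$ count the spatial derivatives, one for each $\nabla$ and two for each $R$. The order of the term is $m+2l$. Invariance under $PT$ requires the number of $\varepsilon$ tensors to equal $m$ modulo two. Thus terms of even order preserve parity and terms of odd order violate it.

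We also need the connection introduced in Appendix A of \cite{HMS}, in which $B$ is replaced by the curl of the velocity,
\beq
\Omega_t=\tfrac12\big(\epsilon^{ab}e^{aj}\d_te^b_j+\varepsilon^{ij}\d_iv_j\big),\qquad \Omega_i=\omega_i .
\eeq
It transforms as a one-form under \eqref{transf}.

Our main result is the following. \emph{To all orders in derivatives, every action of the class defined above has the form}
\beq\label{general}
S=\int dt\,d\mathbf x\,\Big[\sqrt g\,\mathscr L+\kappa\,\epsilon^{\mu\nu\rho}\Omega_\mu\d_\nu\Omega_\rho\Big],
\eeq
\emph{where $\mathscr L$ is a covariant scalar and $\kappa$ is a constant.} The proof is given in Appendix~\ref{app:proof}. In particular, there are no Wess-Zumino terms at any other order.

In \cite{GHM} the Chern-Simons coefficient is written as $\kappa=-c/48\pi$, with $c$ the chiral central charge of the edge, and this is confirmed in a p-wave model. None of our derivations uses that identification.

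\subsection{Action through third order}

We now expand $\mathscr L=P(X)+\mathscr L_2+\mathscr L_3+\dots$, where $P$ is the pressure. There is no first-order term, since $DX$ and $\Theta$ are odd under $PT$.

At second order, integration by parts removes $\nabla^2X$, $D^2X$ and $D\Theta$. A redefinition $\theta\to\theta+F$ changes the leading Lagrangian by $-F(P''DX+P'\Theta)$. Taking $F$ to be a combination of $DX$ and $\Theta$, we remove $(DX)^2$ and $\Theta DX$ at the cost of fourth-order terms. What remains is the Lagrangian of an ordinary superfluid \cite{SW},
\beq\label{L2}
\mathscr L_2=f_1(\nabla X)^2+f_2R+f_3\Theta^2+f_4\Sigma_{ij}\Sigma^{ij},
\eeq
with $f_a=f_a(X)$.

At third order each term contains one $\varepsilon$, and there are two cases. If $(m,l)=(3,0)$ there are no gradients, and $\varepsilon$ must join two different symmetric tensors. The only choice is $\Sigma$ and $D\Sigma$. If $(m,l)=(1,1)$ the term is linear in $DX$, $\Theta$ or $\Sigma$, and we integrate by parts until no gradient acts on this factor. It then multiplies an expression made of $\varepsilon$ and one of $\nabla_i\nabla_jX$, $\nabla_iX\nabla_jX$ or $R$. No scalar can be made in this way, which excludes $DX$ and $\Theta$, and there are two symmetric traceless tensors. Hence
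\beq\label{L3}
\mathscr L_3=\tilde\Sigma^{ij}\big(\lambda_1D\Sigma_{ij}+\lambda_2\nabla_i\nabla_jX+\lambda_3\nabla_iX\nabla_jX\big),
\eeq
with $\lambda_a=\lambda_a(X)$. None of $\lambda_1$, $\lambda_2$, $\lambda_3$, $\kappa$ is redundant, because each is determined by the observables in Eqs.~\eqref{J1d}, \eqref{cone} and \eqref{etaH} below.

\section{Current and angular momentum}

\subsection{$U(1)_N$ current}

We define the response of the action to its three arguments by
\beq\label{resp}
\delta S=\int dt\,d\mathbf x\sqrt g\,\Big[\rho\,\delta X+\Pi_i\,\delta v^i+\tfrac12\tau^{ij}\delta g_{ij}\Big].
\eeq
A variation of the source gives $\delta v_i=\delta A_i$ and $\delta X=-\delta A_t-v^i\delta A_i-s\,\delta B/2$. The current $J^\nu=-g^{-1/2}\delta S/\delta A_\nu$ is therefore, to all orders,
\beq\label{current}
J^t=\rho,\qquad J^i=\rho v^i+J^i_{\rm edge}-\Pi^i,
\eeq
where $J^i_{\rm edge}=\frac s2\varepsilon^{ij}\d_j\rho$. The Goldstone equation of motion is the conservation of this current. The Chern-Simons term depends on the velocity only through $\Omega_t$ and contributes
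\beq\label{PiCS}
\Pi^i_{\rm CS}=\frac\kappa2\varepsilon^{ij}\d_jR .
\eeq
In flat space $\Omega_i=0$ and this term vanishes identically. No electromagnetic response in flat space, linear or nonlinear, depends on $\kappa$.

Consider a static potential $A_t=U(x)$ in flat space. The equilibrium state has $v^i=0$ and $X=\mu-U$. Through third order only the last two terms of Eq.~\eqref{L3} contribute to $\Pi_i$, since the others are independent of $v^i$ or quadratic in it. For a variation $\delta v_y(x)$ we have $\delta\tilde\Sigma_{xx}=\d_x\delta v_y/2$, which gives
\beq\label{J1d}
J_y=-\frac s2\d_x\rho+\frac12\d_x\big[\lambda_2\d_x^2X+\lambda_3(\d_xX)^2\big].
\eeq
Thus the profile of the edge current measures $\lambda_2$ and $\lambda_3$.

\subsection{Angular momentum of a conical tip}

Take a smooth surface of revolution $ds^2=dr^2+\ell(r)^2d\phi^2$ that becomes a cone for $r\ge r_0$. Then $\ell'(0)=1$, and $\ell'=\gamma$ is constant for $r\geq r_0$. Let $X(r)$ and the azimuthal velocity $v^\phi(r)$ be arbitrary static profiles, with constant $X$ and $v^\phi=0$ for $r\ge r_0$. They are produced by suitable sources, with a magnetic flux through the tip that cancels the flux of $sR/2$. The equation of motion holds at every order. Indeed, the configuration is invariant under $PT$, acting as $(t,\phi)\to(-t,-\phi)$, which reverses the radial current.

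Let $K=\d_\phi$. We claim that, to all orders in derivatives,
\beq\label{cone}
\int d\mathbf x\sqrt g\,K_i\big(J^i-\rho v^i-J^i_{\rm edge}\big)=-2\pi\kappa(1-\gamma^2).
\eeq
By Eq.~\eqref{current} the left side is $-\int\sqrt g\,K_i\Pi^i$. We first show that $\mathscr L$ does not contribute. Consider $\delta v^i=u(t)z(r)K^i$, where $u$ has compact support, $z=1$ on a disk slightly larger than $r\le r_0$, and $z=0$ far away.

Where $z=1$, the strain rate is unchanged because $K$ is a Killing vector. The operator $D$ changes by $u\pounds_K$, which annihilates all axisymmetric tensors. So $\delta\mathscr L=0$ there. For $r>r_0$ all tensors \eqref{blocks} other than $X$ itself vanish in the background. There $\delta\mathscr L$ is a linear combination, with constant coefficients, of contractions of $\nabla^aD^b\delta V_{ij}$. The term without derivatives is $\delta\Theta=\nabla_i\delta v^i=0$. The others integrate to zero, because $\delta V_{ij}$ has compact support. Since $\Pi_i$ vanishes for $r>r_0$, we conclude that $\int\sqrt g\,K_i\Pi^i=0$ for every covariant $\mathscr L$.

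For the Chern-Simons part we use $R=-2\ell''/\ell$ to find
\beq
\int d\mathbf x\sqrt g\,K_i\Pi^i_{\rm CS}=-\pi\kappa\int dr\,\ell^2R'=2\pi\kappa(1-\gamma^2).
\eeq
This proves Eq.~\eqref{cone}. The result depends neither on the shape of the tip nor on any coupling other than $\kappa$. It is the superfluid counterpart of the angular momentum of quantum Hall states at a conical singularity \cite{Can}.

\section{Linear response}\label{sec:linear}

We expand around the homogeneous state with density $\rho=P'(\mu)$ and sound speed $c_s^2=P'/P''$, and take the momentum $\mathbf p$ along $x$. Up to total derivatives, the quadratic part of Eq.~\eqref{L3} is
\beq\label{L3quad}
\mathscr L_3=\Sigma_{xy}\big(4\lambda_1\d_t\Sigma_{xx}+\lambda_2\d_x^2\delta X\big).
\eeq
To first order in $\lambda_a$ it may be evaluated on the leading-order solution.

\subsection{Hall conductivity}

In flat space $\Sigma_{xy}=B/2$ and $\Sigma_{xx}=\Theta/2$. At leading order $\Theta=-\d_t\delta\rho/\rho$ and $\delta X=c_s^2\delta\rho/\rho$. Adding to Eq.~\eqref{L3quad} the term $-sB\delta\rho/2$ that comes from $\omega_t$, we obtain the parity-odd coupling $-BM/2$ with
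\beq
M=\Big[s-\frac{2\lambda_1\omega^2-\lambda_2c_s^2p^2}{\rho}\Big]\delta\rho .
\eeq
It produces the current $\frac12\epsilon^{ij}\d_jM\equiv\sigma_H\epsilon^{ij}E_j$. Writing $\delta\rho=\chi A_t$ and $E_x=-ipA_t$, we find
\beq\label{sigmaH}
\sigma_H(\omega,\mathbf p)=-\frac{\chi}{2}\Big[s-\frac{2\lambda_1\omega^2-\lambda_2c_s^2p^2}{\rho}\Big].
\eeq
The density response $\chi$ follows from the longitudinal quadratic Lagrangian $\frac12(P''+2f_1p^2)\delta X^2-\frac12[\rho-(2f_3+f_4)p^2]v_x^2$, in which $\delta X$ is now the part linear in the fields. It is
\beq\label{chi}
\chi^{-1}=\frac{\omega^2}{p^2[\rho-(2f_3+f_4)p^2]}-\frac1{P''+2f_1p^2}.
\eeq
For $f_a=\lambda_a=0$ these expressions reduce to the result of \cite{HMS}.

\subsection{Stress response to gravitational source}

The action depends on $s$ only through $\mathscr A_\nu=A_\nu+s\omega_\nu$. After $\theta$ is integrated out, the generating functional therefore has the form $W[A,g]=\hat W[\mathscr A,g]$. The functional $\hat W$ describes the auxiliary spinless superfluid of \cite{GHM}, and its odd viscosity is their improved odd viscosity.

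Set $\mathscr A_\nu=0$, $g_{ij}=\delta_{ij}+h_{ij}$, $h=h_{xx}+h_{yy}$ and $\theta=\mu t-\varphi$. The leading-order equation $\d_t^2\varphi-c_s^2\Delta\varphi=c_s^2\d_th/2$ gives
\beq
\begin{split}
\delta X&=-\frac{c_s^2\omega^2h}{2(\omega^2-c_s^2p^2)},\qquad \Sigma_{xy}=-\frac{i\omega}2h_{xy},\\
\Sigma_{xx}&=-\frac{i\omega}4\Big[h_{xx}-h_{yy}+\frac{c_s^2p^2h}{\omega^2-c_s^2p^2}\Big].
\end{split}
\eeq
To linear order $\Omega_t=0$ and $\Omega_i=-\frac12\d_xh_{iy}$, so the Chern-Simons term equals $\frac\kappa2h_{xy}\d_t\d_x^2h_{yy}$. We add it to Eq.~\eqref{L3quad} and vary with respect to $h_{xy}$. The result is
\beq\label{That}
\begin{split}
\hat T^{xy}_{\rm odd}=-\frac{i\omega}2\Big[&-\kappa p^2h_{yy}+\lambda_1\omega^2(h_{xx}-h_{yy})\\
&+\Big(\lambda_1-\frac{\lambda_2}2\Big)\frac{c_s^2p^2\omega^2}{\omega^2-c_s^2p^2}\,h\Big].
\end{split}
\eeq
The parity-odd quadratic action is linear in $h_{xy}$, so this component determines the whole odd viscosity tensor.

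When $\omega\to0$ at fixed $p$, only the first term in the bracket survives. Since the list \eqref{L3} is complete, \emph{the static improved odd viscosity at order $p^2$ is determined by $\kappa$ alone}. For a traceless perturbation it equals $\kappa p^2/2$, as asserted in \cite{GHM}.

Phonon loops do not change this conclusion. In two spatial dimensions each loop raises the order by three. The one-loop term generated by $P(X)$ is of third order, but it is parity-even as a functional of $\mathscr A_\nu$ and $g_{ij}$. The first parity-odd loop correction to $\hat W$ needs a vertex from $\mathscr L_3$ and is of sixth order.

\subsection{Relation between Hall conductivity and viscosity}

For a homogeneous shear, $W$ differs from $\hat W[0,g]$ by $-s\rho\int\omega_t$, which gives the Hall viscosity $-s\rho/2$ \cite{HMS}. Combining this with Eq.~\eqref{That} at $p=0$, we obtain
\beq\label{etaH}
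\eta_H(\omega)=-\frac s2\rho+\lambda_1\omega^2 .
\eeq
As $p\to0$, Eq.~\eqref{chi} gives $\chi\to\rho p^2/\omega^2$. Equations \eqref{sigmaH} and \eqref{etaH} then satisfy the relation $\eta_H=\frac12\omega^2\d_p^2\sigma_H|_{p=0}$ of \cite{BGR}, including its first frequency-dependent term. This is a check of the third-order calculation.

\section{Vortex solution}\label{sec:vortex}

Consider a vortex with an axisymmetric core in flat space without sources. Outside the core,
\beq\label{vortex}
\theta=\mu t-\Gamma\phi,\qquad v_\phi=\frac\Gamma r,\qquad X=\mu-\frac{\Gamma^2}{2r^2},
\eeq
where components now refer to the orthonormal polar frame. An elementary vortex in a paired superfluid has $\Gamma=\pm1/2$. As for the cone, $PT$ forces the radial current to vanish, so Eq.~\eqref{vortex} solves the equation of motion at every order. The density follows by evaluating $\rho=\delta S/\delta X$ on this configuration.

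The parameter $s$ does not appear in this problem. Through second order, with $\Sigma_{r\phi}=-\Gamma/r^2$ and $\Theta=0$, we find
\beq\label{rhoeven}
\rho=P'(X)+(4f_1+2f_4')\frac{\Gamma^2}{r^4}+O(r^{-6}),
\eeq
which is even in $\Gamma$.

This disagrees with the asymmetry $\Delta\rho/\rho=s/(16c_s^4r^4)$ obtained in \cite{HMS} from the Euler equation. The reason is that the Hall viscous force was evaluated there for constant $\eta_H$. In a vortex $\eta_H=-s\rho/2$ varies, and the stress $-2\eta_H\tilde\Sigma^{ij}$ exerts the additional radial force
\beq
2\tilde\Sigma_{rr}\,\d_r\eta_H=\frac{s\Gamma}{r^2}\d_r\rho .
\eeq
It exactly cancels the force $-s\Gamma\d_r\rho/r^2$ due to the edge current, which was the source of the asymmetry. A related removal of the odd viscosity by a shift of the velocity is known in classical fluids \cite{ACGM}.

Chirality first enters through $\mathscr L_3$. The flow \eqref{vortex} is irrotational and divergence-free, so $\nabla_j\tilde\Sigma^{ij}=0$. Varying Eq.~\eqref{L3} with respect to $X$ then gives
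\beq
\begin{split}
\rho_3={}&\lambda_1'\tilde\Sigma^{ij}D\Sigma_{ij}+2(\lambda_2'-\lambda_3)\tilde\Sigma^{ij}\nabla_i\nabla_jX\\
&+(\lambda_2''-\lambda_3')\tilde\Sigma^{ij}\nabla_iX\nabla_jX .
\end{split}
\eeq
We have $\tilde\Sigma_{rr}=-\tilde\Sigma_{\phi\phi}=-\Gamma/r^2$. The traceless part of $D\Sigma$ is $(\Gamma/r^2)\d_\phi\Sigma$, with components $rr$ and $\phi\phi$ equal to $\pm2\Gamma^2/r^4$. Therefore
\beq
\tilde\Sigma^{ij}\nabla_i\nabla_jX=-\tilde\Sigma^{ij}D\Sigma_{ij}=\frac{4\Gamma^3}{r^6},
\eeq
while $\tilde\Sigma^{ij}\nabla_iX\nabla_jX=-\Gamma^5/r^8$.

It remains to exclude contributions of higher order. A term in $\rho$ of type $(m,l)$ with $j$ differentiated factors of $X$ decays as $\Gamma^{m+2j}r^{-2(m+l+j)}$, and it is odd in $\Gamma$ only for odd $m$. For odd $m$ and $m+2l\ge5$, the only term that could decay more slowly than $r^{-8}$ has $(m,l,j)=(1,2,0)$. It is proportional to $\nabla^2\nabla_i\nabla_j\tilde\Sigma^{ij}$ and vanishes. We arrive at
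\beq\label{asym}
\begin{split}
\rho_\Gamma(r)-\rho_{-\Gamma}(r)&=\frac{8\Lambda\Gamma^3}{r^6}+O(r^{-8}),\\
\Lambda&=\big(2\lambda_2'-2\lambda_3-\lambda_1'\big)\big|_{X=\mu}.
\end{split}
\eeq
The amplitude is independent of the core structure. It is fixed by the edge current profile \eqref{J1d} and the dispersion of the Hall viscosity \eqref{etaH}, which can be determined without any vortex.

Like the calculation in \cite{HMS}, Eq.~\eqref{asym} is a tree-level result. Phonon loops that end on the core are sensitive to its structure, which differs for the vortex and the antivortex. Dimensional analysis suggests that they can add a loop-suppressed $r^{-5}$ term. We have not computed it.

\section{Anyon superfluid}

Anyons with statistical angle $\pi(1-1/n)$ can be described as fermions coupled to $A_\nu+a_\nu$, where $a_\nu$ has the Lagrangian $\frac n{4\pi}\epsilon^{\mu\nu\rho}a_\mu\d_\nu a_\rho$. At large $n$ the fluctuations of $a_\nu$ are weak, and the leading approximation is the self-consistent state with $n$ filled Landau levels \cite{FHL,CWWH}. This limit was used in \cite{DMS} to find the excitation spectrum, and in \cite{CDM} to match a first-order relativistic effective theory.

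In Appendix~\ref{app:anyon} we carry the matching through third order, including its nonlinear part. To leading order in $1/n$ we find $s=n/2$, $P=X^2/4\pi$ and
\beq\label{anyon}
\begin{split}
\mathscr L_2&=\frac{n^2}{64\pi}\Big[4\Sigma_{ij}\Sigma^{ij}-2XR-\frac{(\nabla X)^2}X\Big],\\
\mathscr L_3&=-\frac{n^3}{96\pi X}\tilde\Sigma^{ij}\big(3D\Sigma_{ij}+\nabla_i\nabla_jX\big),\\
\kappa&=-\frac{n^3}{48\pi}.
\end{split}
\eeq

Two checks are available. First, the pole of Eq.~\eqref{chi} lies at $\omega=c_sp\,(1-n^2p^2/32\mu)$ with $c_s^2=\mu$. This reproduces the dispersion relation in Eq.~(5.5) of \cite{DMS}. Second, filled Landau levels with orbital spins $s_j=j+1/2$ have, besides the term set by their mean spin, a Chern-Simons term of magnitude $\sum_j(s_j-\bar s)^2/4\pi\simeq n^3/48\pi$ \cite{AG}. This agrees with $|\kappa|$, which we obtain from the independently computed $s$, $f_4$ and $\lambda_2$.

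Equation \eqref{anyon} gives $\Lambda=-n^3/(96\pi\mu^2)$. The elementary vortex of this superfluid has $\Gamma=\pm1/n$ \cite{CWWH}, and $\rho=\mu/2\pi$. The asymmetry \eqref{asym} becomes
\beq\label{anyonasym}
\frac{\Delta\rho}{\rho_\infty}=-\frac1{6c_s^6r^6},\qquad r\gg\frac n{c_s}.
\eeq
It contains no free parameter, and it shows that the $r^{-6}$ term is indeed present in a microscopic model.

\section{Conclusion}

We have shown that general coordinate invariance and $PT$ restrict the action of a chiral superfluid, at all orders, to a covariant Lagrangian and one Chern-Simons term. Through third order, parity violation is described by the two constants $s$ and $\kappa$ and three functions of the chemical potential. The constant $\kappa$ is isolated by the static improved odd viscosity and by the angular momentum of a conical tip. The three functions govern the corrections to the Hall conductivity, the Hall viscosity and the edge current, and together they fix the $r^{-6}$ vortex asymmetry.

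We evaluated these functions only for anyons. For paired fermions the analogous calculation must include the gapped modes of the order parameter, and it would turn Eq.~\eqref{asym} into a quantitative prediction for p-wave gases. Our classification also relies on the transformation law \eqref{transf} and does not cover systems without Galilean invariance.

\appendix

\section{Proof of Eq.~\eqref{general}}\label{app:proof}

The transformations \eqref{transf} do not mix different orders, so we may fix the order.

\emph{Tensors are covariant.} Suppose that a local expression in $X$, $v^i$ and $g_{ij}$, polynomial in derivatives, transforms as a spatial tensor under \eqref{transf}. By following the flow lines we reach comoving coordinates, in which $v^i=0$, $D=\d_t$ and $V_{ij}=\d_tg_{ij}/2$. A further time-independent transformation gives Riemann normal coordinates at a chosen point and time. There the spatial derivatives of $g_{ij}$ are polynomials in $\nabla^aR$. Those of the tensors $\d_t^bX$ and $\d_t^{b+1}g_{ij}$ can be traded for covariant derivatives. Invariance under the remaining rotations requires all indices to be contracted with $g^{ij}$ or $\varepsilon^{ij}$ (the standard argument, see \cite{ABP}). The expression is thus covariant in the sense of Sec.~\ref{sec:eft}.

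This applies to $\rho$, $\Pi_i$ and $\tau^{ij}$ in Eq.~\eqref{resp}. They are tensors because $S$ is invariant and the variations $\delta X$, $\delta v^i$, $\delta g_{ij}$ are tensors. Invariance also gives the Ward identity
\beq\label{ward}
\nabla_j\tau^j{}_i=\rho\,\d_iX+(D+\Theta)\Pi_i .
\eeq

\emph{Step 1: dependence on $X$.} Put $X_u=\mu+u(X-\mu)$. The homotopy formula of the calculus of variations \cite{Olver} gives
\beq
S[X]-S[\mu]=\int dt\,d\mathbf x\sqrt g\,(X-\mu)\int_0^1du\,\rho[X_u],
\eeq
at fixed $v^i$ and $g_{ij}$. The integrand is covariant. It remains to treat invariant actions that do not depend on $X$.

Such an action is determined by $\tau^{ij}$. Indeed, if $\tau^{ij}=0$, Eq.~\eqref{ward} says that in comoving coordinates $\sqrt g\,\Pi_i$ is constant in time for every history of the metric. Any history can be joined to a static flat metric in the past, for which $\Pi_i=0$. Hence $\Pi_i=0$ always. Since $\tau^{ij}$ is a tensor, it therefore suffices to consider the action at $v^i=0$. We decompose it into pieces $S_{m,l}[g]$ with $m$ time derivatives and $2l$ spatial derivatives. Pieces with an odd number of spatial derivatives have $\tau^{ij}=0$ and can be dropped.

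\emph{Step 2: $l\ne1$.} The covariant expression $\sqrt g\,\tau^{ij}_{m,l}$ is homogeneous of degree $-l$ under a constant rescaling of $g_{ij}$. By the symmetry of second variations, the functional $\frac12\int\sqrt g\,\tau^{ij}_{m,l}g_{ij}$ has the same variation as $(1-l)S_{m,l}$. Thus
\beq
S_{m,l}=\frac1{2(1-l)}\int dt\,d\mathbf x\sqrt g\,g_{ij}\tau^{ij}_{m,l},
\eeq
which is covariant.

\emph{Step 3: $m\ge2$.} Take metrics equal to $\delta_{ij}$ outside a bounded region, and write $S_{m,l}=\int dt\,L$. Here $L$ is a local functional of $g$ and of $g^{(a)}\equiv\d_t^ag$. Its Ostrogradsky energy is
\beq
H=\sum_{a\ge1}\sum_{b=0}^{a-1}\int d\mathbf x\;g^{(a-b)}_{ij}(-\d_t)^b\frac{\delta L}{\delta g^{(a)}_{ij}}-L .
\eeq
Because $L$ contains exactly $m$ time derivatives, integration by parts in time gives $\int dt\,H=(m-1)S_{m,l}$. Moreover, for every history,
\beq
\frac{dH}{dt}=-\int d\mathbf x\sqrt g\,\tau^{ij}_{m,l}V_{ij}.
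\eeq
The right side is invariant under time-independent diffeomorphisms, and $H$ vanishes for a static metric. Any instantaneous values of $g$ and $g^{(a)}$ can be reached from a static past. It follows that $H$ is itself an invariant functional of $g$ and of the independent tensors $g^{(a)}$. Its derivatives $g^{-1/2}\delta H/\delta g^{(a)}_{ij}$ are then covariant. By homogeneity,
\beq
mH=\sum_{a\geq1}a\int d\mathbf x\;g^{(a)}_{ij}\frac{\delta H}{\delta g^{(a)}_{ij}} .
\eeq
So $H$, and with it $S_{m,l}$, has a covariant density.

\emph{Step 4: the remaining cases.} We restore $v^i$ in the covariant terms found so far by replacing $\d_t$ with $D$, and subtract them from the action. Only $(m,l)=(0,1)$ and $(1,1)$ are left. In the first case $\tau^{ij}\propto Rg^{ij}$, and Eq.~\eqref{ward} forces it to vanish.

In the second case $\Pi_i$ has three spatial derivatives, no time derivative and, by $PT$, one $\varepsilon$. Thus $\Pi^i\propto\varepsilon^{ij}\d_jR$. By Eq.~\eqref{PiCS} we can cancel it by subtracting a Chern-Simons term, after which $\nabla_j\tau^{ij}=0$.

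The tensor $\tau^{ij}$ is linear in $\Sigma$, of helicity $\pm2$, or in $\Theta$, of helicity zero. Its traceless part can be formed from $\Sigma$ with two gradients of total helicity zero, whose two orderings differ by a curvature term, or from $\Theta$ with two gradients of equal helicity. A parity-odd trace can be formed only from $\Sigma$. Hence
\beq
\begin{split}
\tau^{ij}={}&\alpha_1R\tilde\Sigma^{ij}+\alpha_2\nabla^2\tilde\Sigma^{ij}
+\alpha_3g^{ij}\nabla_k\nabla_l\tilde\Sigma^{kl}\\
&+\alpha_4\big(\varepsilon^{ki}\nabla^j+\varepsilon^{kj}\nabla^i\big)\nabla_k\Theta
\end{split}
\eeq
with constant $\alpha_a$. For small perturbations of flat space that depend on $x$ and $t$,
\beq
\tau^{xx}=(\alpha_2+\alpha_3)\d_x^2\tilde\Sigma_{xx},\quad
\tau^{xy}=\d_x^2(\alpha_2\tilde\Sigma_{xy}+\alpha_4\Theta).
\eeq
Both must be independent of $x$ for arbitrary $V_{ij}$, so $\alpha_2=\alpha_3=\alpha_4=0$. Since $\nabla_j(R\tilde\Sigma^{ij})$ does not vanish identically, $\alpha_1=0$ as well. Thus $\tau^{ij}=0$, and the remainder of the action is trivial by Step 1. This completes the proof.

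\section{Matching for the anyon superfluid}\label{app:anyon}

The equation of motion of $a_\nu$ is $\sqrt g\,J^\mu=\frac n{2\pi}\epsilon^{\mu\nu\rho}\d_\nu a_\rho$. For static flat backgrounds that depend on $x$, with $A_i=0$ and $A_t=U$, it reads
\beq\label{CSeq}
\rho=\frac{nb}{2\pi},\qquad J_y=-\frac n{2\pi}\d_x(\Phi-U),
\eeq
where $b=\d_xa_y$ and $\Phi=U+a_t$.

\subsection{Static potential}

We use $\zeta=a_y(x)$ as a coordinate, and in this subsection a prime denotes $d/d\zeta=b^{-1}\d_x$. A fermion with $p_y=-k$ has the Hamiltonian
\beq
H=\tfrac12p_x^2+\tfrac12(\zeta-k)^2+\Phi(\zeta).
\eeq
For each $k$ the lowest $n$ levels are filled. At large $n$ the Bohr-Sommerfeld rule gives the energy per unit length as $2\pi\mathscr E=\int dk\int_0^ndI\,E(k,I)$, where $2\pi I$ is the phase-space area of the orbit. To find $J_y$ at third order we need the $\Phi$-dependent terms of $\mathscr E$ through four derivatives, and the others through two.

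In the harmonic approximation the orbit is centered where $k=\zeta+\Phi'$ and has frequency $b\sqrt{1+\Phi''}$. Using $dk=(1+\Phi'')d\zeta$ and integrating by parts,
\beq\label{harm}
2\pi\mathscr E_{\rm h}=\int d\zeta\Big[n\Phi-\frac n2\Phi'^2+\frac{n^2}2b\,(1+\Phi'')^{3/2}\Big].
\eeq
Anharmonic corrections carry at least two more derivatives and depend on $\Phi$ only through $\Phi''$ and its derivatives. Those quadratic in $\Phi$ thus have at least six derivatives. It is enough to compute them at $\Phi=0$ and to first order in $\Phi$.

At $\Phi=0$ an orbit of energy $E$ is $\zeta=k+\sqrt{2E}\sin\vartheta$, $p_x=\sqrt{2E}\cos\vartheta$. Expanding $\beta=1/b$ around $k$ in $2\pi I=\oint p_x\beta\,d\zeta$ gives
\beq\label{action}
I=E\beta+\tfrac14E^2\beta''+\tfrac1{48}E^3\beta''''+\dots,
\eeq
so that $E=Ib+I^2(bb''/4-b'^2/2)+\dots$. The correction to $2\pi\mathscr E$ at $\Phi=0$ is therefore $-\frac14n^3\int d\zeta\,b'^2$.

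The term linear in $\Phi$ is $\int dx\,\Phi\rho_0$, where $\rho_0$ is the density at $\Phi=0$. Let $F(k)=E(k,n)$. Then $4\pi^2\rho_0=\int dk\,2\sqrt{2F(k)-(\zeta-k)^2}$, and expanding in moments of $\zeta-k$ yields
\beq
2\pi\rho_0=F+\tfrac14(F^2)''+\tfrac1{48}(F^3)''''+\dots .
\eeq
We multiply by $\beta$ and subtract Eq.~\eqref{action} at $I=n$. This gives $2\pi\beta\rho_0-n=Q'$ with
\beq
\begin{split}
Q={}&\tfrac14\big[\beta(F^2)'-\beta'F^2\big]+\tfrac1{48}\big[\beta(F^3)'''-\beta'(F^3)''\\
&+\beta''(F^3)'-\beta'''F^3\big].
\end{split}
\eeq
On inserting $F$, the first bracket contributes $\frac34n^2b'+n^3(bb'''/8-b'b''/8-b'^3/2b)$ and the second $n^3(bb'''/12+b'b''/4+b'^3/2b)$. Their sum is $Q=G'$, where
\beq
G=\frac34n^2b+\frac{n^3}{24}(5bb''-b'^2).
\eeq
The first term of $G$ agrees with Eq.~\eqref{harm}.

Including the Chern-Simons term $-\frac n{2\pi}\int d\zeta\,(\Phi-U)$, the functional to be extremized is
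\beq\label{Etot}
\begin{split}
2\pi\mathscr E_{\rm tot}=\int d\zeta\Big[&nU+\frac{n^2}2b-\frac{n^3}4b'^2-\frac n2\Phi'^2\\
&+G\Phi''+\frac{3n^2}{16}b\,\Phi''^2\Big].
\end{split}
\eeq
Variation of $\Phi$ gives $(n\Phi+G+\frac38n^2b\Phi'')''=0$. Without a uniform superflow its solution is, up to a constant,
\beq
\Phi=-\frac34nb+\frac{n^2}{96}(7bb''+4b'^2).
\eeq
Through two derivatives Eq.~\eqref{Etot} then becomes
\beq\label{Eeff}
2\pi\mathscr E_{\rm tot}=\int dx\Big[nUb+\frac{n^2}2b^2+\frac{n^3}{32}\frac{(\d_xb)^2}b\Big].
\eeq
From this we read off $P=X^2/4\pi$ and $f_1=-n^2/(64\pi X)$. Varying $b(x)$ at chemical potential $\mu$ gives
\beq
X=\mu-U=nb-\frac{n^2}{32}(2bb''+b'^2).
\eeq
Therefore $\Phi+X=nb/4+n^2(bb''+b'^2)/96$. Since $bb''+b'^2=\d_x^2b/b$, Eq.~\eqref{CSeq} gives
\beq
J_y=-\frac n4\d_x\rho-\frac{n^3}{192\pi}\d_x\Big(\frac{\d_x^2X}X\Big).
\eeq
Comparison with Eq.~\eqref{J1d} yields $s=n/2$, $\lambda_2=-n^3/(96\pi X)$ and $\lambda_3=0$.

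\subsection{Homogeneous strain}

Take a metric of unit determinant with $h_{xx}=-h_{yy}=h_0\cos\omega t$ and $h_{xy}=h_0\sin\omega t$ at linear order. In the effective theory its Lagrangian is
\beq
\frac{h_0^2}2\Big(\frac{s\rho}2\omega+f_4\omega^2-\lambda_1\omega^3\Big).
\eeq
Microscopically, this perturbation induces no density or current at linear order, so $a_\nu$ does not respond. It couples to the fermions through $-\frac12h_0b\,(\hat a^{\dagger2}e^{-i\omega t}+\text{h.c.})$, where $\hat a^\dagger$ raises the Landau level. The squared matrix elements of $\hat a^{\dagger 2}$ from the two highest filled levels sum to $2n^2$. A static strain of unit determinant costs no energy, which fixes the contact term. Second-order perturbation theory then gives (compare \cite{BGR})
\beq
\frac{n^2b^3h_0^2}{4\pi}\Big(\frac1{2b-\omega}-\frac1{2b}\Big)=\frac{n^2bh_0^2}{16\pi}\frac{\omega}{1-\omega/2b}.
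\eeq
The term linear in $\omega$ confirms $s=n/2$. The next two give $f_4=n^2/16\pi$ and $\lambda_1=-n^3/(32\pi X)$. A uniform dilation only rescales the Hamiltonian and causes no transitions, so $f_3=0$.

\subsection{Curvature}

Let $g_{ij}=(1+2w)\delta_{ij}$ with small static $w(x)$, and let $A_\nu=0$. The kinetic energy is multiplied by $1-2w$, and on the boundary of the filled region of phase space it equals $\mu$ at zeroth order. To first order in $w$, this region is therefore the same as in flat space with the potential $U=-2\mu w$. The equation of motion of $a_\nu$ does not involve the metric. Hence $\sqrt g\,J^\nu$ is the same in the two problems.

In the flat problem $\delta X=2\mu w$, and the effective theory gives
\beq
\begin{split}
\delta\rho_{\rm flat}&=2\rho w-4\mu f_1\d_x^2w,\\
J_y&=-\frac s2\d_x\delta\rho_{\rm flat}+\mu\lambda_2\d_x^3w .
\end{split}
\eeq
In the curved problem $X=\mu$, $R=-2\d_x^2w$ and $v_y=s\omega_y=-s\d_xw$. The term $f_4\Sigma_{ij}\Sigma^{ij}$ contributes $\Pi_y=-f_4\d_x^2v_y$. With Eqs.~\eqref{current} and \eqref{PiCS} we find
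\beq
\begin{split}
\delta(\sqrt g\rho)&=2\rho w-2f_2'\d_x^2w,\\
J_y&=-\frac s2\d_x\delta(\sqrt g\rho)-(\kappa+sf_4)\d_x^3w .
\end{split}
\eeq
Equating the two results gives
\beq
f_2'=2\mu f_1=-\frac{n^2}{32\pi},\qquad
\kappa=-sf_4-\mu\lambda_2=-\frac{n^3}{48\pi}.
\eeq
This completes the derivation of Eq.~\eqref{anyon}.

\end{document}
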